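\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsthm}

\title[An elementary proof of a Bernstein-type theorem]{%
An elementary proof of the improved Bernstein-type theorem
for zero mean curvature graphs in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\LL}{\boldsymbol{L}}

\begin{document}

\begin{abstract}
Akamine, Umehara and Yamada proved that {\it an entire zero mean curvature
graph in Lorentz-Minkowski space $\LL^3$ having a space-like point either
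is a plane or has a non-degenerate light-like point}.
We give a short self-contained proof, based on a scalar linear differential
equation along the gradient lines of the height function.
It needs neither Klyachin's line theorem nor the theory of minimal surfaces,
and it works for graphs of class $C^2$.
With one more elementary argument and the theorem of Cheng and Yau,
the result extends to all dimensions. This answers a question of
Akamine, Honda, Umehara and Yamada.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\psi\colon\R^n\to\R$ ($n\ge2$) be a $C^2$-function, and regard its graph
as a hypersurface of the Lorentz-Minkowski space $\LL^{n+1}$ of signature
$(+\cdots+-)$. We put
$$
B:=1-|\nabla\psi|^2 .
$$
Here and below, norms, inner products, the gradient $\nabla$, the Laplacian
$\Delta$ and the Hessian $D^2$ are those of Euclidean $\R^n$.
The graph is called an {\it entire ZMC-graph} (ZMC stands for zero mean
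curvature) if $B\Delta\psi+\sum_{i,j}\psi_{x_i}\psi_{x_j}\psi_{x_ix_j}=0$.
For $n=2$ and $(x,y)=(x_1,x_2)$, this is the familiar equation
$$
(1-\psi_y^2)\psi_{xx}+2\psi_x\psi_y\psi_{xy}+(1-\psi_x^2)\psi_{yy}=0 .
$$
Because of the identity
\begin{equation}\label{eq:gradB}
\nabla B=-2\,(D^2\psi)\nabla\psi ,
\end{equation}
the ZMC-equation takes the well-known form (cf.\ \cite{UY1})
\begin{equation}\label{eq:zmc}
\nabla\psi\cdot\nabla B=2(\Delta\psi)\,B .
\end{equation}

\begin{definition}
We call $p\in\R^n$ {\it space-like}, {\it light-like} or {\it time-like}
according as $B(p)$ is positive, zero or negative. A light-like point $p$ is
{\it degenerate} if $\nabla B(p)=0$, and {\it non-degenerate} otherwise.
\end{definition}

The following result is classical.

\begin{fact}[Calabi \cite{C} for $n\le4$, Cheng-Yau \cite{CY} for all $n$]
\label{fact:C}
If every point of an entire ZMC-graph in $\LL^{n+1}$ is space-like,
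then $\psi$ is affine.
\end{fact}

In this situation the equation is elliptic, so $C^2$-solutions are smooth.
Without the hypothesis on the causal type there are other solutions.
Kobayashi's graph $\psi=y\tanh x$ (see \cite{K}) has points of all three types.
For any $C^2$-function $g$, the graph $\psi=y+g(x)$ has no space-like points,
and all of its light-like points are degenerate.

Akamine, Umehara and Yamada \cite[Theorem A and Corollary B]{AUY} improved
Calabi's theorem by proving the next two statements for graphs of class $C^3$.
We shall prove them for graphs of class $C^2$.

\medskip
\noindent
{\bf Theorem A.}
{\it Suppose that an entire ZMC-graph of class $C^2$ in $\LL^3$ has a
space-like point and is not a plane. Then it has a non-degenerate
light-like point.}

\medskip
\noindent
{\bf Corollary B.}
{\it Planes are the only entire ZMC-graphs of class $C^2$ in $\LL^3$
without time-like points.}

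\medskip
The proof in \cite{AUY} starts from Klyachin's {\it line theorem} \cite{Kl}:
on a ZMC-surface of class $C^3$, every degenerate light-like point is an
interior point of a light-like segment made up of such points.
The segments are prolonged to complete lines, the dual minimal surface is shown
to be proper by an expansion of $\psi$ along these lines, and the half-space
theorem \cite{HM} is applied. Corollary B uses the cylinder theorem \cite{HN}
as well.

A shorter route is known. As remarked in \cite{AUY}, results of Ecker \cite{E}
or Fern\'andez-L\'opez \cite{FL} can replace the minimal surface argument.
Akamine, Honda, Umehara and Yamada \cite{AHUY} isolated the elementary lemma
behind this, which is attributed to Bartnik (Lemma \ref{lem:convex} below),
and used it to prove Corollary B in all dimensions.
Their proof is the closest to ours and the simplest that we know.
It still rests on the line theorem, in the version of Umehara and Yamada
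\cite{UY1,UY2}. That theorem is proved by differentiating the ZMC-equation and
extracting a nonlinear second order system of ordinary differential equations,
and so it requires three derivatives of $\psi$.

Our observation is that the line theorem is not needed.
Equation \eqref{eq:zmc} is already a {\it linear} equation for $B$ along the
integral curves of $\nabla\psi$, so a curve that starts at a light-like point
stays light-like. If all light-like points are degenerate, then
\eqref{eq:gradB} says that this curve has no acceleration.
The complete light-like lines are thus obtained at once.
Section \ref{sec:2} reduces Theorem A and Corollary B to Calabi's theorem in
this way, using only calculus and the basic facts on ordinary differential
equations. So that nothing is left to a citation, the appendix derives Calabi's
theorem for $n=2$ from Liouville's theorem.

In the introduction of \cite{AHUY} it is left open whether Theorem A is true
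for $n\ge3$, where a line no longer separates $\R^n$.
Section \ref{sec:3}, which is not needed for the results above, shows that it is.

\medskip
\noindent
{\bf Theorem C.}
{\it For every $n\ge2$, Theorem A and Corollary B hold in $\LL^{n+1}$,
with hyperplanes in place of planes.}

\section{Proof of Theorem A}\label{sec:2}

In the two lemmas of this section, $n\ge2$ is arbitrary, and $\psi$ is a
$C^2$-solution of \eqref{eq:zmc} on $\R^n$ {\it all of whose light-like points
are degenerate}.

\begin{lemma}\label{lem:line}
Let $p$ be a light-like point, and let $v$ be the unit vector $\nabla\psi(p)$.
Then
$$
\nabla\psi(p+sv)=v,\qquad \psi(p+sv)=\psi(p)+s\qquad(s\in\R).
$$
In particular, the line $\ell_p:=p+\R v$ consists of light-like points.
\end{lemma}

\begin{proof}
Let $\gamma(s)$ be the maximal integral curve of the $C^1$-vector field
$\nabla\psi$ with $\gamma(0)=p$. By \eqref{eq:zmc}, the function
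$b:=B\circ\gamma$ satisfies
$$
b'=2(\Delta\psi\circ\gamma)\,b,\qquad b(0)=0,
$$
so $b\equiv0$. The points of $\gamma$ are therefore light-like, hence
degenerate, and \eqref{eq:gradB} gives
$$
\gamma''=(D^2\psi)\nabla\psi=-\tfrac12\nabla B=0 .
$$
Thus $\gamma(s)=p+sv$. This curve cannot escape to infinity in finite time, so
it is defined for all $s\in\R$. Finally, $\nabla\psi\circ\gamma=\gamma'=v$ and
$(\psi\circ\gamma)'=|v|^2=1$.
\end{proof}

\begin{lemma}[Bartnik; cf.\ \cite{E,FL,AHUY}]\label{lem:convex}
Let $p$ and $v$ be as above. If $B\ge0$ on a convex set $K\supset\ell_p$, then
$\psi(x)=\psi(p)+v\cdot(x-p)$ for $x\in K$.
\end{lemma}

\begin{proof}
Put $a:=\psi(x)-\psi(p)$ and $w:=x-p$. Since $|\nabla\psi|\le1$ on the segment
from $x$ to $p+sv$, we have $(a-s)^2\le|w-sv|^2$, that is,
$$
2s\,(v\cdot w-a)\le|w|^2-a^2 .
$$
This holds for every $s\in\R$, so $a=v\cdot w$.
\end{proof}

\begin{proof}[Proof of Theorem A]
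Let $n=2$. Assume that $q$ is a space-like point and that all light-like points
are degenerate. We must show that $\psi$ is affine. If there is no light-like
point, then $B>0$ everywhere and Theorem \ref{thm:app} in the appendix applies.

Otherwise, let $p$ be a light-like point nearest to $q$, and put $r:=|p-q|>0$.
Two of the lines given by Lemma \ref{lem:line} cannot cross, since at a common
point both have the direction of $\nabla\psi$. So every light-like point lies
on a line of light-like points parallel to $\ell_p$. The distance from $q$ to
each of these lines is at least $r$, with equality for $\ell_p$.
Hence the open strip $S$ of width $2r$ that is parallel to $\ell_p$ and
centered at $q$ contains no light-like point, and $\ell_p\subset\partial S$.
As $B(q)>0$, we get $B\ge0$ on $\overline S$. Lemma \ref{lem:convex} with
$K=\overline S$ now yields $\nabla\psi(q)=v$. So $B(q)=0$, a contradiction.
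\end{proof}

\begin{proof}[Proof of Corollary B]
Since $B\ge0$, each light-like point is a minimum of $B$ and is therefore
degenerate. If such a point exists, then $\psi$ is affine by
Lemma \ref{lem:convex} with $K=\R^2$. If not, we use Theorem \ref{thm:app}.
\end{proof}

\begin{remark}
The formula $\gamma''=-\frac12\nabla B$ is used for curves of
{\it non-degenerate} light-like points in \cite[Section 2]{F}, which follows
Gu \cite{G} and Klyachin \cite{Kl}. There the curve is found by applying the
implicit function theorem to $B$, which is impossible at a degenerate point.
In Lemma \ref{lem:line}, the linear equation for $b$ takes over this role.
\end{remark}

\begin{remark}
The line theorem assumes degeneracy at one point only, and it can be recovered
by the same method when $\psi$ is of class $C^3$. Indeed, $b\equiv0$ as before,
and differentiating \eqref{eq:zmc} shows that $\beta:=\nabla B\circ\gamma$
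satisfies the linear equation $\beta'=2(\Delta\psi)\beta-(D^2\psi)\beta$.
So $\beta(0)=0$ implies $\gamma''=-\beta/2\equiv0$.
Whether the line theorem holds in class $C^2$ is asked in \cite{UY2}.
Our proof bypasses that question and does not answer it.
\end{remark}

\section{Proof of Theorem C}\label{sec:3}

The proof of Corollary B works for every $n$, with Fact \ref{fact:C} in place
of Theorem \ref{thm:app}. To extend Theorem A, it suffices by Fact \ref{fact:C}
to prove the following lemma. Instead of a light-like point nearest to $q$ in
the Euclidean sense, we choose one that minimizes the Lorentzian distance.
The use of this distance as an exhaustion function is familiar from
\cite{CY,FL}.

\begin{lemma}
Let $\psi$ be a $C^2$-solution of \eqref{eq:zmc} on $\R^n$ all of whose
light-like points are degenerate. If one point is space-like, then so are all
points.
\end{lemma}

\begin{proof}
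After a translation, $B(0)>0$ and $\psi(0)=0$. Choose $r>0$ and $0<\theta<1$
such that $|\nabla\psi(x)|\le\theta$ for $|x|\le r$, and set
$$
\sigma(x):=|x|^2-\psi(x)^2,\qquad
E:=\{x\in\R^n\,;\,B\ge0\text{ on the segment }[0,x]\}.
$$
The set $E$ is closed, is star-shaped about $0$, and contains the ball
$\{|x|\le r\}$. For $x\in E\setminus\{0\}$, integration along $[0,x]$ gives
$|x|-|\psi(x)|\ge\delta(x):=(1-\theta)\min\{|x|,r\}$, and hence
\begin{equation}\label{eq:sigma}
\sigma(x)\ge|x|\,\delta(x),\qquad
x\cdot\nabla\sigma(x)\ge2|x|\bigl(|x|-|\psi(x)|\bigr)>0 .
\end{equation}
By the first inequality, $E\cap\{\sigma\le c\}$ is compact for each $c\in\R$.

Suppose that the set $Z$ of light-like points is non-empty. A point of $Z$
nearest to $0$ belongs to $E$, so $\sigma$ attains a minimum $m$ on $E\cap Z$,
say at $p$. By Lemma \ref{lem:line},
$$
\sigma(p+sv)=m+2s\bigl(p\cdot v-\psi(p)\bigr)
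$$
is affine in $s$. So $\sigma\le m$ on a closed half-line $h\subset\ell_p$
issuing from $p$. Then $h\cap E$ is compact. Let $p_1$ be its farthest point
from $p$.

By \eqref{eq:sigma}, the open set
$U:=\{|x|<r\}\cup\{x\cdot\nabla\sigma>0\}$ contains $E$, and
$x\cdot\nabla\sigma>0$ on $U\setminus\{0\}$. Since $[0,p_1]\subset U$, we can
take $x\in h$ slightly beyond $p_1$ so that $[0,x]\subset U$. Then $\sigma$
increases strictly along $[0,x]$. On the other hand $x\notin E$, so $B$ is
negative somewhere on $[0,x]$. The first zero $y$ of $B$ on this segment
therefore differs from $x$ and belongs to $E\cap Z$. Thus
$\sigma(y)<\sigma(x)\le m$, contrary to the definition of $m$.
Hence $Z$ is empty, and $B>0$ on $\R^n$.
\end{proof}

\appendix
\section{Calabi's theorem in $\LL^3$}

We prove here the case $n=2$ of Fact \ref{fact:C}. The idea is classical: the
Gauss map becomes a bounded entire function in a global conformal parameter.
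Compare Nitsche's proof \cite{N} of Bernstein's theorem, Kobayashi's
Weierstrass-type representation \cite{K}, and Romero's proof \cite{R} of
Calabi's theorem.

\begin{theorem}\label{thm:app}
A $C^2$-solution $\psi$ of \eqref{eq:zmc} with $B>0$ on all of $\R^2$ is affine.
\end{theorem}

\begin{proof}
We identify $\R^2$ with $\C$ by $z=x+iy$, so that $\nabla\psi=\psi_x+i\psi_y$.
Set $W:=\sqrt B$ and $G:=\nabla\psi/(1+W)$. Then $G$ is of class $C^1$, and
$|G|^2=(1-W)/(1+W)<1$. It follows that
\begin{equation}\label{eq:G}
\nabla\psi=\frac{2G}{1+|G|^2},\qquad
\frac{\nabla\psi}{W}=\frac{2G}{1-|G|^2}.
\end{equation}
The first of these fields has no rotation, and the second has no divergence by
\eqref{eq:zmc}. Since $2V_z=\op{div}V+i\op{rot}V$ for any field $V$, and
$$
\left(\frac{G}{1\pm|G|^2}\right)_z
=\frac{G_z\mp G^2(\bar G)_z}{(1\pm|G|^2)^2},
$$
we see that $G_z-G^2(\bar G)_z$ is real and $G_z+G^2(\bar G)_z$ is purely
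imaginary. This means that $G_z$ is the complex conjugate of $-G^2(\bar G)_z$,
that is,
$$
LG=0,\qquad\text{where}\quad L:=\partial_z+\bar G^2\partial_{\bar z}.
$$
Consequently
$[L,\bar L]=L(G^2)\,\partial_z-\bar L(\bar G^2)\,\partial_{\bar z}=0$.
So the real $C^1$-vector fields $X:=L+\bar L$ and $Y:=i(L-\bar L)$ commute.
As complex-valued functions they are $1+G^2$ and $i(1-G^2)$, so they are
bounded. Their flows $\varphi^X$ and $\varphi^Y$ are therefore defined for all
time and commute. Thus
$$
\Phi(\zeta):=\varphi^X_\xi\circ\varphi^Y_\eta(0)\qquad(\zeta=\xi+i\eta\in\C)
$$
is a $C^1$-map with $\Phi_\xi=X\circ\Phi$ and $\Phi_\eta=Y\circ\Phi$.

Since $L=(X-iY)/2$, we have $(G\circ\Phi)_\zeta=(LG)\circ\Phi=0$.
So $G\circ\Phi$ is a bounded anti-holomorphic function on $\C$, and by
Liouville's theorem it equals a constant $c$, with $|c|<1$.
Then $\Phi_\xi=1+c^2$ and $\Phi_\eta=i(1-c^2)$, whence
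$\Phi(\zeta)=\zeta+c^2\bar\zeta$. This map is onto $\C$.
Therefore $G\equiv c$, and $\nabla\psi$ is constant by \eqref{eq:G}.
\end{proof}

\end{document}
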